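\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Os}{O^{*}}
\newcommand{\Spectral}{\textsc{Spectral}}
\newcommand{\Transfer}{\textsc{Transfer}}

\begin{document}

\title{Computing with one impurity spin:\\
Hardness for the Kondo model and the paramagnetic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Anderson and Kondo models were introduced in the 1960s to describe one magnetic atom in a sea of free electrons. Their static properties are now known to be computable in classical polynomial time. Real-time dynamics was recently proved $\BQP$-complete, first for a purpose-built impurity and then for one Anderson orbital whose two spin directions see different baths. This left open the models in their usual form, which is invariant under spin rotations. We show that this symmetry does not help: computing the zero-temperature spectral function is $\BQP$-complete for the Kondo model at every fixed antiferromagnetic coupling, and for the Anderson model at every fixed nonzero interaction. The bath is a time-independent, spin-independent chain with bounded couplings.
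\end{abstract}

\section{Introduction}

A \emph{quantum impurity model} couples a small interacting system to a large bath of free electrons. In the \emph{Kondo model}~\cite{Kondo}, the impurity is a single spin $\mathbf S$ of size $1/2$. This model explained the resistance minimum of dilute alloys and led Wilson to the numerical renormalization group~\cite{Wilson}. In the \emph{Anderson model}~\cite{Anderson}, the impurity is a single orbital $d$ in which two electrons interact. This model is the main subroutine of dynamical mean-field theory~\cite{GKKR}, which repeatedly computes the Green's function of $d$ for a bath that changes between iterations. It is therefore natural to fix the impurity and regard the bath as the input.

Following Wilson, we write the bath as a chain of orbitals $f_1,\dots,f_{N+1}$ with the impurity at one end:
\begin{equation}\label{eq:H}
H=C+\sum_{j=2}^{N+1}\nu_j\,n_{f_j}+\sum_{j=1}^{N}g_j\sum_{\sigma\in\{\up,\dn\}}\bigl(f_{j\sigma}^\dagger f_{j+1,\sigma}+\mathrm{h.c.}\bigr).
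\end{equation}
The \emph{core} $C$ acts on the impurity and on $f_1$. With $\mathbf s_1$ the spin of the orbital $f_1$, the two cores are
\[
C_{\mathrm K}=J\,\mathbf S\cdot\mathbf s_1,
\qquad
C_{\mathrm A}=\varepsilon_d\,n_d+U\,n_{d\up}n_{d\dn}+\kappa\sum_\sigma\bigl(d_\sigma^\dagger f_{1\sigma}+\mathrm{h.c.}\bigr).
\]
The bath is \emph{paramagnetic}, that is, $\nu_j$ and $g_j$ do not depend on $\sigma$. Hence $H$ commutes with all spin rotations.

\subsection*{Algorithms for impurity models}

For a flat band, the Kondo model is solved by the Bethe ansatz~\cite{Andrei,Wiegmann}. For arbitrary baths and any impurity of constant size, Bravyi and Gosset~\cite{BG} approximated the ground energy to inverse-polynomial error in quasi-polynomial time. Arunachalam et al.~\cite{ABC} and Jiang et al.~\cite{JJP} improved this to polynomial time and extended it to thermal expectation values. For real-time correlation functions, Trowbridge~\cite{Trowbridge} gave quasi-polynomial algorithms when the spectral density of the bath is piecewise analytic.

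\subsection*{Towards hardness for the standard models}

Impurity models with time-dependent Hamiltonians are universal for quantum computation~\cite{BC,BG}, and their thermal Green's functions are $\BQP$-complete~\cite{JJP}. Pham and Santos~\cite{PS} removed the time dependence by using an impurity that grows with the circuit. Arunachalam et al.~\cite{ABC} then achieved universality with a fixed, engineered interaction on $24$ fermionic modes. Their circuit is written into a non-equilibrium initial state.

The closest result to ours is due to Trowbridge~\cite[Theorem~8]{Trowbridge}. He proves that estimating the equilibrium Green's function of one Anderson orbital to constant additive error is $\BQP$-complete, for Hamiltonians of polynomial norm at inverse-polynomial temperature. His circuit is written into the frequencies of the bath, and the two spin directions get different baths: empty $\up$-levels carry a clock, while filled $\dn$-levels carry the data.

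This division of labor is impossible in~\eqref{eq:H}. Every level exists for both spin directions, so the exchange of spins between any two electrons conserves energy and cannot be tuned out of resonance. Moreover, a unique ground state is a singlet and offers no polarized register. To our knowledge, no $\BQP$-hardness result was known for the Kondo model, or for the paramagnetic Anderson model that arises in the non-magnetic phases of dynamical mean-field theory.

\subsection*{Our results}

We show that both models are as hard as general quantum computation, already at bounded couplings. We consider two problems, stated precisely in Definition~\ref{def:problems}. The problem \Spectral{} asks for the zero-temperature spectral function of the impurity, at inverse-polynomial resolution and up to a factor $2$. The problem \Transfer{} adds one electron to the ground state and asks whether a given bath orbital is occupied at a given later time.

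\begin{thm}\label{thm:main}
The problems \Spectral{} and \Transfer{} are $\BQP$-complete
\begin{enumerate}
\item[(a)] for the Kondo model with any fixed $J>0$, and
\item[(b)] for the Anderson model with any fixed $\varepsilon_d$, any fixed $U\neq0$, and any sufficiently large fixed $\kappa$. At the symmetric point $\varepsilon_d=-U/2$, every $\kappa>0$ outside a discrete set is allowed.
\end{enumerate}
\end{thm}

The hardness persists at inverse-polynomial temperatures and when the chain is continued by a metallic lead. It also carries over to the real-time Green's function, though with inverse-polynomial error rather than the constant error of~\cite{Trowbridge}.

As in~\cite{Trowbridge}, we program the bath frequencies and use one added electron as a clock in the sense of Feynman~\cite{Feynman}. Our data, however, are the \emph{spins of holes} in the Fermi sea. When all bath levels couple equally to the impurity, the unavoidable spin exchanges sum to a function of the total spin and become harmless. The clock electron then acts as a battery that pays for exactly the moves we wish to allow. It digs holes into the sea and leads them along prescribed routes, which permutes their spins. Interference between routes produces linear combinations of permutations, and these are universal.

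A single boundary defect can do all the non-free work in a free-fermion system if the signs incurred by routing come in pairs. This principle was used by Brod and Childs~\cite{BC} for circuits and by Curticapean and Xia~\cite{CX} for counting perfect matchings. Here the pairs are the doubly occupied levels through which the holes travel. Finally, we obtain the weak interaction needed for this scheme from a fixed strong one by a quantitative form of Nozi\`eres' local Fermi liquid~\cite{Nozieres}.

\section{Preliminaries}

An \emph{orbital} $a$ consists of two fermionic modes $c_{a\up},c_{a\dn}$, and $n_a=n_{a\up}+n_{a\dn}$. Fixed constants such as $J$ and $U$ are real algebraic numbers. Our reductions start from an instance $x$ of a promise problem in $\BQP$. We assume $x$ to be sufficiently long, and ``polynomial'' refers to $|x|$. We write $\Os(z)$ for a number, vector or operator of norm at most $z$ times a polynomial that does not depend on the parameters occurring in $z$.

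\subsection{Impurity problems}

A \emph{core} is a fixed Hamiltonian $C$ on finitely many orbitals and spins $1/2$, including the orbital $f_1$. We require that $C$ conserves the electron number, commutes with spin rotations, and has a unique ground state. This state is then a singlet. We write $\Delta>0$ for the gap above it and define
\[
\varphi=[f_{1\up},C].
\]
In the Anderson model, $\varphi=\kappa d_\up$. In the Kondo model, $\varphi=\frac J2(S^zf_{1\up}+S^-f_{1\dn})$ is the usual operator whose Green's function is the scattering $T$-matrix. If $H$ has ground state $\Omega$ and ground energy $E$, then the \emph{spectral function} at resolution $\gamma>0$ is
\begin{align}
A(\omega)&=\frac\gamma\pi\Bigl(\bigl\|(\omega+i\gamma-H+E)^{-1}\varphi^\dagger\Omega\bigr\|^2+\bigl\|(\omega+i\gamma+H-E)^{-1}\varphi\,\Omega\bigr\|^2\Bigr)\label{eq:A}\\
&=\frac1\pi\,\mathrm{Re}\int_0^\infty e^{i\omega\tau-\gamma\tau}\,\langle\Omega|\{e^{iH\tau}\varphi e^{-iH\tau},\varphi^\dagger\}|\Omega\rangle\,d\tau .\label{eq:Atime}
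\end{align}

\begin{defn}\label{def:problems}
Fix a core. In both problems below, the input contains rationals $\nu_j,g_j\in[-1,1]$ and a number $\gamma$, with $1/\gamma$ in unary. It is promised that $H$ from~\eqref{eq:H} has a unique ground state $\Omega$ and gap at least $\gamma$.
\begin{itemize}
\item \Spectral: Given also $\omega\in[-1,1]$ and $A_0\ge1$, decide whether $A(\omega)\ge2A_0$ or $A(\omega)\le A_0$.
\item \Transfer: Given also two orbitals $k,k'$ as linear combinations of $f_2,\dots,f_{N+1}$, and a time $\tau$ bounded by the input length, decide whether $\langle\Omega|c_{k\up}e^{iH\tau}n_{k'}e^{-iH\tau}c_{k\up}^\dagger|\Omega\rangle$ is at least $2/3$ or at most $1/3$.
\end{itemize}
\end{defn}

We use the following result only for membership in $\BQP$.

\begin{fact}[\cite{JJP}]\label{fact:gibbs}
For a fermionic impurity model on $N$ modes with bounded couplings and an impurity of constant size, the Gibbs state at inverse temperature $\beta$ can be prepared to trace distance $\epsilon$ with $\mathrm{poly}(N,\beta,1/\epsilon)$ gates.
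\end{fact}

\begin{lem}\label{lem:membership}
For every core, \Spectral{} and \Transfer{} are in $\BQP$.
\end{lem}

\begin{proof}
Represent each localized spin by an orbital without hopping, and give its empty and doubly occupied states a large constant energy penalty. By the gap promise, Fact~\ref{fact:gibbs} with $\beta=O((N+\log(1/\epsilon))/\gamma)$ prepares $\Omega$ up to error $O(\epsilon)$. Hamiltonian simulation and Hadamard tests then estimate time-dependent correlation functions to any inverse-polynomial error. This solves \Transfer. It also solves \Spectral, after truncating and discretizing the integral in~\eqref{eq:Atime}.
\end{proof}

\subsection{Circuits acting on spins}\label{sec:spins}

The gates $X$, Hadamard and $\mathrm{CCZ}$ are universal for $\BQP$~\cite{Shi,Aharonov}. From $x$ we thus obtain a circuit over these gates on $q\ge5$ qubits, with initial state $|0\cdots0\rangle$ and error probability at most $2^{-|x|}$. It accepts when the first qubit is measured as $1$.

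We encode each qubit into the two-dimensional singlet space of four spins, as in~\cite{BKLW}. Write $\sw_{ij}$ for the swap of spins $i$ and $j$. The logical state $|0\rangle$ is the product of singlets on the pairs $12$ and $34$. On the singlet space, $Z=-\sw_{12}$. The operator $\sw_{23}$ is a real traceless involution on this space with $\langle0|\sw_{23}|0\rangle=1/2$. For a suitable sign of $|1\rangle$, we therefore have $\sw_{23}=\frac12Z+\frac{\sqrt3}2X$. Consequently, all of
\begin{equation}\label{eq:gates}
X,\qquad \frac{X+Z}{\sqrt2},\qquad \mathrm{CCZ}=1-\frac{(1-Z_i)(1-Z_j)(1-Z_l)}4,\qquad \Pi=\frac{1-Z_1}2
\end{equation}
can be written as sums of at most eight terms $\alpha\pi$. Here $\pi$ is a permutation of the spins with $\pi^2=1$, and $\alpha$ comes from a fixed finite set of nonzero reals. These sums are Hermitian and preserve the code space. The operator $\Pi$ projects onto acceptance.

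\subsection{Averaging}

Let $H_0$ be Hermitian with integer spectrum and eigenprojectors $P_e$. The \emph{resonant part} of an operator $V$ is $\overline V=\sum_eP_eVP_e$. The next lemma is a standard form of the rotating wave approximation.

\begin{lem}\label{lem:average}
For Hermitian $V$, real $\lambda$ and $\delta>0$, there is a unitary $Q$ with $\|Q-1\|=O(|\lambda|\|V\|/\delta)$ and
\[
\bigl\|Q^\dagger(\delta H_0+\lambda V)Q-\delta H_0-\lambda\overline V\bigr\|=O(\lambda^2\|V\|^2/\delta).
\]
\end{lem}

\begin{proof}
Let $B=\frac1{2\pi}\int_0^{2\pi}(\tau-\pi)e^{i\tau H_0}Ve^{-i\tau H_0}\,d\tau$. Then $B$ is Hermitian and $\|B\|\le\frac\pi2\|V\|$. We have $P_eBP_{e'}=P_eVP_{e'}/(i(e-e'))$ for $e\neq e'$, so $[B,H_0]=i(V-\overline V)$. Put $Q=e^{-i\lambda B/\delta}$. By Taylor's formula, $Q^\dagger\delta H_0Q=\delta H_0-\lambda(V-\overline V)$ up to an error of norm at most $\frac{\lambda^2}{2\delta}\|[B,[B,H_0]]\|$. Likewise, $Q^\dagger\lambda VQ=\lambda V$ up to an error of norm at most $\frac{\lambda^2}\delta\|[B,V]\|$. Both errors are $O(\lambda^2\|V\|^2/\delta)$.
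\end{proof}

\section{Reducing to resonant collisions}\label{sec:resonant}

In this section there is no core. We consider $N$ orbitals, called \emph{levels}, with distinct nonzero integer energies $\varepsilon_a$ and real \emph{detunings} $\mu_a$. Let
\[
H_0=\sum_a\varepsilon_an_a,\qquad M=\sum_a\mu_an_a,\qquad V=\psi_\up^\dagger\psi_\dn^\dagger\psi_\dn\psi_\up,\quad\text{where }\psi_\sigma=\sum_ac_{a\sigma}.
\]
The \emph{Fermi sea} $F$ is the unique ground state of $H_0$. It is an eigenvector of $\overline V+M$, and we write $E_F$ for the eigenvalue. Our goal is to make $\overline V+M$ act like a weighted path whose length reveals the answer to $x$.

\begin{lem}\label{lem:compile}
From $x$ we can compute a polynomially bounded even number $T$ with the following property. Let $T^*=T$ if $x$ is a yes-instance and $T^*=T-1$ if it is a no-instance. Given weights $w_1,\dots,w_T\in[\frac12,T]$ and an inverse polynomial $\xi$, we can compute in polynomial time levels, detunings, a number $\Lambda\ge1$, and two levels $k,k'$ of positive energy. All numbers are polynomially bounded, and for
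\[
R=\Lambda^2(\overline V+M-E_F)
\]
there are orthonormal vectors $h_0,\dots,h_{T^*}$ and vectors $v_0,\dots,v_{T^*}$ such that
\begin{enumerate}
\item[(i)] $h_0=c_{k\up}^\dagger F$, and $n_{k'}h_t=0$ for $t<T$, and $n_{k'}h_T=h_T$ if $T^*=T$;
\item[(ii)] $\|v_t-h_t\|\le\xi$ and $\|Rv_t-w_tv_{t-1}-w_{t+1}v_{t+1}\|\le\xi$ for $0\le t\le T^*$, where terms with $v_{-1}$ or $v_{T^*+1}$ are omitted.
\end{enumerate}
\end{lem}

The proof has three steps. Lemma~\ref{lem:battery} chooses energies that allow a prescribed set of occupation patterns. Lemma~\ref{lem:layout} lays out these patterns along paths that permute spins. We then use the detunings to give each path its coefficient.

\subsection{One electron as a battery}

Start with a set of \emph{tape levels}, each declared \emph{filled} or \emph{empty}. A \emph{pattern} $y$ assigns an occupation $y_a\in\{0,1,2\}$ to every tape level. The \emph{Fermi pattern} assigns $2$ to the filled levels and $0$ to the empty ones. We only consider patterns with the same total occupation as the Fermi pattern. Two patterns are \emph{adjacent} if one is obtained from the other by moving one electron to a different level.

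Given a set $Y$ of patterns, we add one \emph{head level} $k_y$ for each $y\in Y$. Let $\cS_y$ be the space of states with tape occupations $y$, one electron in $k_y$, no electron in any other head level, total spin $1/2$, and $S^z=1/2$. We call the electron in $k_y$ the \emph{head}. For $a\ne b$, the operator
\[
s_{ab}=c_{a\dn}c_{b\up}+c_{b\dn}c_{a\up}
\]
removes a singlet from the levels $a$ and $b$. It commutes with spin rotations.

\begin{lem}\label{lem:battery}
In time polynomial in $N$, we can choose distinct integer energies of size $O(N^5)$, negative on the filled tape levels and positive on all other levels, such that $\bigoplus_{y\in Y}\cS_y$ is invariant under $\overline V$. Moreover:
\begin{enumerate}
\item[(a)] The block of $\overline V$ on $\cS_y$ is an explicitly known scalar.
\item[(b)] If $y'$ arises from $y$ by moving an electron from $a$ to $b$, then the block from $\cS_y$ to $\cS_{y'}$ is $s_{k_{y'}b}^\dagger s_{k_ya}$. All other off-diagonal blocks vanish.
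\end{enumerate}
\end{lem}

\begin{proof}
Treat the tape energies and one further number $\Theta$ as variables, and set
\[
\varepsilon_{k_y}=\Theta-\sum_ay_a\varepsilon_a .
\]
For any four levels, possibly repeated, $\varepsilon_a+\varepsilon_b-\varepsilon_{a'}-\varepsilon_{b'}$ is a linear form in these variables. We choose values at which none of the nonzero forms vanishes. To do so, assign the variables one at a time. Each nonzero form forbids at most one value of its last variable, so $N^4+1$ candidates per variable suffice. We take the candidates for $\varepsilon_a$ from $\pm\{1,\dots,N^4+1\}$ with the required sign, and those for $\Theta$ just above $2N(N^4+1)$. Then all head energies are positive. Different levels have different forms, so their energies are distinct.

We have $\psi_\dn\psi_\up=\sum_{a<b}s_{ab}+\sum_ac_{a\dn}c_{a\up}$. Thus $\overline V$ is the sum of all terms that remove a pair $\{a,b\}$ and create a pair $\{a',b'\}$ for which the above form is identically zero. Comparing coefficients of $\Theta$ shows that the two pairs contain equally many head levels. A term with two head levels in each pair annihilates $\cS_y$. If there are none, the pairs coincide. Otherwise, a term that acts nontrivially on $\cS_y$ removes $\{k_y,a\}$ and creates $\{k_{y'},b\}$ for some $y'\in Y$. Its form vanishes precisely when $y'$ arises from $y$ by moving an electron from $a$ to $b$, or when $y'=y$ and $a=b$. This proves invariance and~(b).

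It remains to sum the terms whose two pairs coincide. Let $N_\sigma$ count the electrons of spin $\sigma$, let $S_a^+=c_{a\up}^\dagger c_{a\dn}=(S_a^-)^\dagger$, and let $S^\pm=\sum_aS_a^\pm$. The sum is
\[
\sum_{a,b}n_{a\up}n_{b\dn}-\sum_{a\neq b}S_a^+S_b^-=N_\up N_\dn+N_\up-S^+S^--\sum_an_{a\up}n_{a\dn}.
\]
On $\cS_y$ we have $S^+S^-=1$, and the other terms are determined by $y$. This proves~(a).
\end{proof}

We call the block in~(b) a \emph{move}. A state in $\cS_y$ is described by the spins of the head and of the singly occupied tape levels. We need two kinds of moves.

\begin{lem}\label{lem:moves}
Consider a move from $a$ to $b$ with $y_a=2$.
\begin{enumerate}
\item[(a)] If $y_b=0$, the move is $\sqrt2$ times an isometry. It transfers the spin of the head to $a$ and puts $b$ and the new head into a singlet.
\item[(b)] If $y_b=1$, the move is unitary. Number the head by $0$ and the singly occupied tape levels by $1,\dots,m$. If $b$ has number $j$ and $a$ inherits this number, then the move acts as $-\sw_{0j}$.
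\end{enumerate}
\end{lem}

\begin{proof}
Let $D_a^\dagger=c_{a\up}^\dagger c_{a\dn}^\dagger$, and write $l=k_y$ and $l'=k_{y'}$. The anticommutation relations give
\[
s_{la}\,c_{l\sigma}^\dagger D_a^\dagger|\mathrm{vac}\rangle=-c_{a\sigma}^\dagger|\mathrm{vac}\rangle,
\qquad
s_{l'b}^\dagger\,c_{b\sigma}^\dagger|\mathrm{vac}\rangle=-c_{l'\sigma}^\dagger D_b^\dagger|\mathrm{vac}\rangle .
\]
Write a basis state as the product of the creation operators of the numbered electrons, in the order of their numbers, and of one factor $D^\dagger$ per doubly occupied level. The operators $s$ and $D^\dagger$ are even, so all signs from commuting them past other levels cancel in pairs. Hence the two identities can be applied inside this product.

For~(a), use the first identity and note that $s_{l'b}^\dagger$ creates a singlet of norm $\sqrt2$. For~(b), use both. They replace $c_{l\sigma_0}^\dagger$ in position $0$ by $c_{a\sigma_0}^\dagger$, and $c_{b\sigma_j}^\dagger$ in position $j$ by $c_{l'\sigma_j}^\dagger$. Exchanging these two operators restores the order and contributes the sign $-1$.
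\end{proof}

\subsection{Routing holes}

Let $m=4q\ge20$. The filled tape levels will be divided into $m$ \emph{tracks}, and there will be $m/2$ empty tape levels $r_1,\dots,r_{m/2}$. A singly occupied level of a track is a \emph{hole}, and the hole in track $j$ gets the number $j$.

\begin{lem}\label{lem:layout}
Suppose that for each $t$ with $m/2<t\le T$ we are given at most eight permutations of the spins $0,\dots,m$. In polynomial time we can construct a tape and a set $Y$ with \emph{checkpoints} $y^0,\dots,y^T\in Y$, where $y^0$ is the Fermi pattern. The adjacency graph of $Y$ is exactly the union of the following internally disjoint paths from $y^{t-1}$ to $y^t$.
\begin{enumerate}
\item[(a)] For $t\le m/2$ there is one path. It consists of a move of type~(a) followed by a move of type~(b). Together, these $m/2$ paths map a head of spin $\up$ to a multiple of the state in which spin $1$ is $\up$ and the pairs $(2,3),(4,5),\dots,(m,0)$ are singlets.
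\item[(b)] For $t>m/2$ there is one path for each given permutation $\pi$. It has at least four moves, all of type~(b), and their product is $\pm\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
For every $t\ge m/2$, give track $j$ a level $a_{t,j}$. Abbreviate $a_j=a_{m/2,j}$. For $t\le m/2$, go from $y^{t-1}$ to $y^t$ by moving one electron from $a_{2t-1}$ to $r_t$, and then one from $a_{2t}$ to $r_t$. By Lemma~\ref{lem:moves}, this transfers the spin of the head to hole $2t-1$ and leaves hole $2t$ in a singlet with the new head. Induction gives the state claimed in~(a).

All remaining patterns, like $y^{m/2}$, have every $r_i$ doubly occupied and one hole per track. We call them \emph{main patterns} and identify them with the $m$-tuples of their holes. Two main patterns are adjacent if and only if they differ in exactly one coordinate. For $t\ge m/2$, let $y^t=(a_{t,1},\dots,a_{t,m})$.

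To each path in~(b) we assign a word $j_1\cdots j_\ell$ over $\{1,\dots,m\}$ such that:
\begin{enumerate}
\item the first $m$ letters list all tracks, the last $m$ letters list all tracks, and $\ell\ge2m$;
\item $\sw_{0j_\ell}\cdots\sw_{0j_1}=\pi$;
\item consecutive letters are different;
\item at each checkpoint, the letters with which the incident paths begin or end there are pairwise different and different from $m$.
\end{enumerate}
At most $16$ such paths meet at a checkpoint, so we can choose the two lists to satisfy conditions 1 and 4. The transpositions $\sw_{0j}$ generate all permutations, so a middle part of length $O(m)$ achieves condition 2. If a factor $jj$ occurs, insert $ii'ii'ii'$ between its two letters, with $i,i',j$ distinct. This achieves condition 3 and keeps the product, since $\sw_{0i'}\sw_{0i}$ has order three.

In step $p$ of the path, the hole of track $j_p$ goes to a newly created \emph{private} level of that track. The only exception is the last occurrence of a letter $j$, where the hole goes to $a_{t,j}$. By Lemma~\ref{lem:moves}, the product of the moves is $(-1)^\ell\pi$.

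We check that there are no further adjacencies. Different checkpoints among the main patterns differ in all coordinates. No hole revisits a level along a path, so by condition 3, non-consecutive patterns on a path differ in at least two coordinates. Now let $y$ be an inner pattern of a path, and let $y'$ be a main pattern not on that path. No private level of $y$ occurs in $y'$, so we are done if $y$ has two private levels. Otherwise, by condition 1, $y$ is next to a checkpoint $y^t$ and differs from it only in some coordinate $j$. If $y'$ were adjacent to $y$, it would also differ from $y^t$ only in coordinate $j$. It would then be the neighbor of $y^t$ on a second path that uses the letter $j$ there, contrary to condition 4.

Finally, the number of electrons in $r_1,\dots,r_{m/2}$ changes by at most one between adjacent patterns. It increases by one in each move of~(a) and equals $m$ on main patterns. So the only remaining candidates for adjacency are a main pattern and the predecessor of $y^{m/2}$. Such a main pattern must agree with $y^{m/2}$ outside coordinate $m$. By condition 4, it is $y^{m/2}$ itself.
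\end{proof}

\subsection{Weighting the routes}

\begin{proof}[Proof of Lemma~\ref{lem:compile}]
We first define operators $G_1,\dots,G_T$. For $t\le m/2$, let $G_t$ be the product of the two moves in Lemma~\ref{lem:layout}(a), divided by $-\sqrt2$. This is an isometry. Let $G_{m/2+1}$ be a permutation that turns the state in Lemma~\ref{lem:layout}(a) into the encoded state $|0\cdots0\rangle$ on spins $1,\dots,m$, up to sign, with spin $0$ equal to $\up$. Continue with the gates of the circuit in the form~\eqref{eq:gates}, add an identity gate if needed to make $T$ even, and finish with $G_T=\Pi$.

Apply Lemma~\ref{lem:layout} to the permutations occurring in these operators, and then apply Lemma~\ref{lem:battery}. We regard $G_t$ as a map from $\cS_{y^{t-1}}$ to $\cS_{y^t}$, and put $k=k_{y^0}$ and $k'=k_{y^T}$. On the sum of the checkpoint spaces, define
\[
H_{\mathrm{clock}}=\sum_{t=1}^Tw_t\,(G_t+G_t^\dagger).
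\]

We detune only head levels, so $E_F$ does not depend on $M$. By Lemma~\ref{lem:battery}(a), the detunings let us give $R'=\overline V+M-E_F$ any real scalar as its diagonal block on each $\cS_y$. Write $R'$ in blocks, with index $\mathrm c$ for the checkpoints and $\mathrm i$ for the inner patterns. For large $\Lambda$, we will achieve
\begin{equation}\label{eq:schur}
R'_{\mathrm{cc}}-R'_{\mathrm{ci}}(R'_{\mathrm{ii}})^{-1}R'_{\mathrm{ic}}=\Lambda^{-2}H_{\mathrm{clock}},
\qquad
(R'_{\mathrm{ii}})^{-1}R'_{\mathrm{ic}}=\Os(1/\Lambda).
\end{equation}
The operator $R'_{\mathrm{ii}}$ is a direct sum over the paths, so we can treat the paths separately.

For $t\le m/2$, give the single inner pattern the diagonal entry $\sqrt2\Lambda^2/w_t$. Its contribution to the left side of the first equation is $\Lambda^{-2}w_t(G_t+G_t^\dagger)$, plus scalars on the two checkpoints. Its contribution to the second is $\Os(\Lambda^{-2})$.

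Now take the path that belongs to a term $\alpha\pi$ of $G_t$, with $L\ge3$ inner patterns. Identify its spaces along the first $L$ moves, which are unitary. Its part of $R'_{\mathrm{ii}}$ then becomes $\Gamma\otimes1$ for an $L\times L$ tridiagonal matrix $\Gamma$ with off-diagonal entries $1$, and its last move becomes $\pm\pi$. Give the middle block $\Gamma^\circ$, on positions $2,\dots,L-1$, the diagonal $(1,0,\dots,0)$. The three-term recurrence for determinants shows that $\det\Gamma^\circ=\pm1$ and that all leading and trailing principal minors lie in $\{0,\pm1\}$. Hence $(\Gamma^\circ)^{-1}$ has entries in $\{0,\pm1\}$, and its off-diagonal corner entry is some $\iota=\pm1$. For any real $p$, we can choose $\Gamma_{11}$ and $\Gamma_{LL}$ so that the Schur complement of $\Gamma$ onto positions $1$ and $L$ is
\[
\begin{pmatrix}p&-\iota\\-\iota&\Lambda\end{pmatrix},
\qquad\text{with inverse}\qquad
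\frac1{p\Lambda-1}\begin{pmatrix}\Lambda&\iota\\ \iota&p\end{pmatrix}.
\]
The path contributes $\mp\iota\pi/(p\Lambda-1)$ to the block from $y^{t-1}$ to $y^t$, plus scalars on the two checkpoints. We choose $p$ with $p\Lambda-1=\mp\iota\Lambda^2/(w_t\alpha)$, so that this contribution is $\Lambda^{-2}w_t\alpha\pi$. Then $p=\Os(\Lambda)$, and the displayed inverse is $\Os(1/\Lambda)$. By the bound on $(\Gamma^\circ)^{-1}$, the same holds for the entire first and last columns of $\Gamma^{-1}$. Finally, choose the diagonal entries on the checkpoints to cancel all scalar contributions. This proves~\eqref{eq:schur}.

Let $h_0=c_{k\up}^\dagger F\in\cS_{y^0}$ and $h_t=G_th_{t-1}$ for $t<T$. These are unit vectors, and $G_t^\dagger h_t=h_{t-1}$, because each $G_t$ is an isometry or a Hermitian operator that acts on the code space as an involution. For a no-instance, $\|G_Th_{T-1}\|\le2^{-|x|/2}$. For a yes-instance, let $h_T$ be the normalization of $G_Th_{T-1}$. Then both $G_Th_{T-1}-h_T$ and $G_T^\dagger h_T-h_{T-1}$ are $O(2^{-|x|/2})$. In both cases (i) holds, and
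\[
H_{\mathrm{clock}}h_t=w_th_{t-1}+w_{t+1}h_{t+1}+\Os(2^{-|x|/2})\qquad(0\le t\le T^*),
\]
with the same omissions as in~(ii). Put $v_t=h_t-(R'_{\mathrm{ii}})^{-1}R'_{\mathrm{ic}}h_t$. By~\eqref{eq:schur}, we have $Rv_t=H_{\mathrm{clock}}h_t$ and $v_t-h_t=\Os(1/\Lambda)$. So (ii) holds when $\Lambda$ is a sufficiently large polynomial.
\end{proof}

\section{Extracting a weak interaction from the core}\label{sec:core}

Section~\ref{sec:resonant} needs a contact interaction that is weak compared with the level spacing, while our core has fixed strength. We therefore attach the rest of the chain weakly. The core then stays in its ground state and induces a small interaction on the orbital $f=f_2$. Consider the constant-size Hamiltonian
\[
K(g,\nu)=C+g\sum_\sigma\bigl(f_{1\sigma}^\dagger f_\sigma+\mathrm{h.c.}\bigr)+\nu\,n_f .
\]
For small $g$ and $\nu$, its four lowest states carry the quantum numbers of the four states of $f$. Call their energies $e_0,e_1,e_1,e_2$, according to the number of added electrons. Each is a simple eigenvalue in its sector of electron number and $S^z$, and hence analytic in $(g,\nu)$~\cite{Kato}. Each is even in $g$, as one sees by replacing $f$ with $-f$.

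With $E_C$ the ground energy of $C$, second-order perturbation theory gives
\[
e_i=E_C+i\nu-g^2\Bigl(i\,\bigl\langle f_{1\up}(C-E_C-\nu)^{-1}f_{1\up}^\dagger\bigr\rangle+(2-i)\bigl\langle f_{1\up}^\dagger(C-E_C+\nu)^{-1}f_{1\up}\bigr\rangle\Bigr)+O(g^4).
\]
The expectations are taken in the ground state of $C$. The displayed terms are affine in $i$, and therefore
\[
e_0-2e_1+e_2=u\,g^4+O(g^6+g^4|\nu|)
\]
for a constant $u$, which we call the \emph{curvature} of the core. By the implicit function theorem, there is $\nu(g)=O(g^2)$ with $e_0=e_1$. For this value, we put $U_{\mathrm{eff}}=e_2-e_0=ug^4+O(g^6)$.

Let $P$ project onto the ground state of $C$. We identify its range with the Fock space of $f_2,\dots,f_{N+1}$.

\begin{lem}\label{lem:effective}
Fix a core with $u\neq0$. Let polynomially many levels be given as in Section~\ref{sec:resonant}, with polynomially bounded energies and detunings. For a sufficiently small inverse polynomial $\eta$, put
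\[
g=\eta^2,\qquad\delta=\eta^7,\qquad\lambda=U_{\mathrm{eff}}/N^2=u\eta^8(1+O(\eta^4))/N^2 .
\]
In polynomial time we can compute a chain with couplings in $[-1,1]$, and identify the levels with an orthonormal basis of the span of $f_2,\dots,f_{N+1}$, such that $f=N^{-1/2}\sum_ac_a$. Moreover, there is a unitary $Q=1+\Os(\eta)$ with
\begin{align}
Q^\dagger HQ&=e_0+(H_{\mathrm{low}}\oplus H_{\mathrm{high}})+\Os(\eta^9),\label{eq:blocks}\\
PQ^\dagger\varphi QP&=-g\,f_\up+\Os(\eta^3).\label{eq:phi}
\end{align}
Here $H_{\mathrm{low}}=\delta H_0+\lambda(\overline V+M)$ acts on the range of $P$, and $H_{\mathrm{high}}\ge\Delta/4$ acts on its complement.
\end{lem}

\begin{proof}
The one-particle energies $\delta\varepsilon_a+\lambda\mu_a$ of $H_B=\delta H_0+\lambda M$ are distinct and less than $1/2$ in absolute value. Hence $N^{-1/2}(1,\dots,1)$ is a cyclic vector for their diagonal matrix. Gram--Schmidt orthogonalization of its Krylov sequence writes $H_B$ as a chain of $N$ orbitals starting with $f$. We attach this chain with $g_1=g$ and add $\nu(g)$ to its first on-site energy. Then $H=K+H_B$ with $K=K(g,\nu(g))$.

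The numbers $\nu(g)$ and $U_{\mathrm{eff}}$ come from constant-size matrices and can be computed to any inverse-polynomial accuracy. After rounding the one-particle energies, the orthogonalization can be done in exact rational arithmetic, followed by taking square roots. Rounding everything to accuracy $\eta^{10}$ changes $H$ by $\Os(\eta^9)$, so we ignore rounding from now on.

Let $P'$ project onto the four lowest states of $K$, so that $\|P'-P\|=O(g)$. The direct rotation~\cite{Kato}
\[
Q_1=\bigl(P'P+(1-P')(1-P)\bigr)\bigl(1-(P-P')^2\bigr)^{-1/2}
\]
is a unitary with $Q_1=1+O(g)$ and $Q_1^\dagger P'Q_1=P$. It acts only on the core and on $f$, and it commutes with electron number and spin. So $K'=Q_1^\dagger KQ_1$ commutes with $P$. On the range of $P$, its eigenvectors are fixed by their quantum numbers, and it equals
\[
e_0+U_{\mathrm{eff}}\,n_{f\up}n_{f\dn}=e_0+\lambda V .
\]
On the complement, $K'\ge e_0+\Delta/2$. The operator $H_B$ commutes with $P$ and is $\Os(\delta)$. Thus $Q_1^\dagger H_BQ_1=H_B+\Os(g\delta)$, where $g\delta=\eta^9$.

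It remains to average the low block $\delta H_0+\lambda(V+M)$. Lemma~\ref{lem:average} provides $Q_2=1+\Os(\eta)$ on the range of $P$, with error $\Os(\lambda^2/\delta)=\Os(\eta^9)$. Extend $Q_2$ by the identity and put $Q=Q_1Q_2$. This proves~\eqref{eq:blocks}.

For~\eqref{eq:phi}, observe that $\varphi=[f_{1\up},K]-gf_\up$. Since $K'$ commutes with $P$,
\[
PQ_1^\dagger[f_{1\up},K]Q_1P=\bigl[PQ_1^\dagger f_{1\up}Q_1P,\;U_{\mathrm{eff}}\,n_{f\up}n_{f\dn}\bigr]=O(g^4).
\]
Hence $PQ_1^\dagger\varphi Q_1P=-gf_\up+O(g^2)$. Conjugating by $Q_2$ adds an error $\Os(g\eta)$.
\end{proof}

We now verify that the standard models have nonzero curvature. For the Kondo model, this is the strong-coupling expansion of Nozi\`eres~\cite{Nozieres}.

\begin{lem}\label{lem:curvature}
For the parameters in Theorem~\ref{thm:main}, both $C_{\mathrm K}$ and $C_{\mathrm A}$ are cores with $u\neq0$.
\end{lem}

\begin{proof}
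The unique ground state of $C_{\mathrm K}$ is the singlet of $\mathbf S$ and one electron in $f_1$. It has energy $-\Delta$ with $\Delta=3J/4$. The triplet has energy $\Delta/3$, and all other states have energy $0$. Put $\nu=0$. Then $e_0=e_2$ by particle--hole symmetry, and $e_0$ and $e_1$ are the lowest eigenvalues of
\[
\begin{pmatrix}-\Delta&g\\g&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-\Delta&g&0\\g&0&\sqrt3\,g\\0&\sqrt3\,g&\Delta/3\end{pmatrix}.
\]
In the first matrix, one electron forms a singlet with $\mathbf S$ and sits in $f_1$ or $f$. In the second, there are two electrons and the total spin is $1/2$. The first and third basis states have one electron in each orbital, with $\mathbf S$ and $f_1$ in a singlet or a triplet. The second is the symmetric combination of the two states with a doubly occupied orbital. Hopping connects it with amplitude $2g$ to the singlet of $f_1$ and $f$, whose overlaps with the other two states are $1/2$ and $\sqrt3/2$. The antisymmetric combination decouples. Expanding gives
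\[
e_0=-\Delta-\frac{g^2}\Delta+\frac{g^4}{\Delta^3}+O(g^6),\qquad
e_1=-\Delta-\frac{g^2}\Delta-\frac{5g^4}{4\Delta^3}+O(g^6).
\]
Hence $u=9/(2\Delta^3)\ne0$.

For $C_{\mathrm A}$, rescale to $\kappa=1$, so that large $\kappa$ corresponds to small $(\varepsilon_d,U)$. At $\varepsilon_d=U=0$ the ground state is unique. It therefore remains unique nearby, and $u$ is analytic there. For $U=0$ the electrons are free, so $e_i$ is affine in $i$ and $u=0$.

Now put $\varepsilon_d=\nu=0$ and differentiate in $U$ at $U=0$. The three-site chain $d,f_1,f$ has a zero mode with weight $z=g^2/(1+g^2)$ on $d$. Let $z'$ be the weight on $d$ of its negative mode. The derivatives of $e_0,e_1,e_2$ are the expectations of $n_{d\up}n_{d\dn}$, namely $z'^2$, $z'(z'+z)$ and $(z'+z)^2$. Their second difference is $z^2=g^4+O(g^6)$. It follows that $u=U(1+O(|\varepsilon_d|+|U|))$, which is nonzero for small parameters with $U\neq0$.

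Finally, let $\varepsilon_d=-U/2$. The operator $C_{\mathrm A}+U/4$ has the simple eigenvalue $-(4\kappa^2+U^2/16)^{1/2}$, and all its other eigenvalues are at least $-(\kappa^2+U^2/16)^{1/2}$. So $C_{\mathrm A}$ is a core for all $\kappa>0$, and $u$ is analytic in $\kappa$. Since $u\neq0$ for large $\kappa$, its zeros are isolated.
\end{proof}

\section{Reading off the answer}

We combine the two previous sections for an arbitrary core.

\begin{thm}\label{thm:general}
For every core with nonzero curvature, \Spectral{} and \Transfer{} are $\BQP$-hard.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:compile} with the weights and the accuracy $\xi$ specified below, and then apply Lemma~\ref{lem:effective}. The parameter $\eta$ is chosen last, as an inverse polynomial small enough for all terms $\Os(\eta)$ to be negligible. Write $H'=H_{\mathrm{low}}\oplus H_{\mathrm{high}}$ and $\bar\lambda=|\lambda|/\Lambda^2$.

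\medskip\noindent\emph{The ground state.}
The Fermi sea $F$ is the unique ground state of $H'$, with some energy $E'$ and gap at least $\delta/2$. By~\eqref{eq:blocks}, $H$ has a unique ground state $\Omega$ and gap at least $\delta/4$. Its ground energy is $E=e_0+E'+\Os(\eta^9)$. For a suitable phase of $\Omega$,
\begin{equation}\label{eq:ground}
Q^\dagger\Omega=F+\Os(\eta^2),\qquad(1-P)Q^\dagger\Omega=\Os(\eta^9).
\end{equation}
The second estimate follows by applying $1-P$ to the eigenvalue equation and using $H_{\mathrm{high}}\ge\Delta/4$. The eigenspace of $H_0$ that contains $h_0=c_{k\up}^\dagger F$ is invariant under $H'$. On this space,
\begin{equation}\label{eq:shell}
H'-E'=\delta\varepsilon_k\pm\bar\lambda R,
\end{equation}
where the sign is that of $u$.

\medskip\noindent\emph{Hardness of \Transfer.}
Take $w_t=\frac12\sqrt{t(T+1-t)}$ and $\xi=1/(1000\,T)$. The instance has $\gamma\le\delta/4$ of order $\delta$, the orbitals $k,k'$, and the time $\tau=\pi/\bar\lambda=\Os(\eta^{-8})$. By~\eqref{eq:blocks}, \eqref{eq:ground} and~\eqref{eq:shell}, the vector $e^{-iH\tau}c_{k\up}^\dagger\Omega$ equals $e^{\mp i\pi R}h_0$ up to a phase and an error $\Os(\eta)$.

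Let $W$ be the tridiagonal matrix on indices $0,\dots,T^*$ with zero diagonal and off-diagonal entries $w_1,\dots,w_{T^*}$. Let $\Phi$ map the $t$-th unit vector to $v_t$. Lemma~\ref{lem:compile}(ii) gives $\|R\Phi-\Phi W\|\le\xi\sqrt{T+1}$. By Duhamel's formula, $e^{\mp i\pi R}h_0$ is within distance $1/100$ of
\[
\sum_{t=0}^{T^*}\bigl(e^{\mp i\pi W}\bigr)_{t0}\,h_t .
\]
For a yes-instance, $W$ is the $x$-component of a spin $T/2$, and a rotation by $\pi$ takes index $0$ to index $T$~\cite{CDEL}. The sum is then $h_T$ up to a phase, and $n_{k'}$ equals $1$ on it. For a no-instance, the sum involves only $h_0,\dots,h_{T-1}$, and $n_{k'}$ equals $0$ on it. This proves hardness.

\medskip\noindent\emph{Hardness of \Spectral.}
Take all $w_t=1$, and put $\xi=1/(40T^2)$ and $\theta=1/(40T)$. We first estimate
\[
\rho=\|(i\theta-R)^{-1}h_0\| .
\]
For a yes-instance, let $v=v_0-v_2+v_4-\dots\pm v_T$. Then $\|Rv\|\le T\xi$, $\|v\|\le2\sqrt T$ and $|\langle v,h_0\rangle|\ge1/2$. Therefore
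\[
\tfrac12\le\|(-i\theta-R)v\|\cdot\rho\le(2\theta\sqrt T+T\xi)\,\rho,
\]
which gives $\rho\ge6\sqrt T$. For a no-instance, let $v=v_1-v_3+\dots\pm v_{T-1}$. Now $\|Rv-h_0\|\le T\xi$ and $\|v\|\le2\sqrt T$. Since $\|(i\theta-R)^{-1}R\|\le1$, we get $\rho\le\|v\|+T\xi/\theta\le3\sqrt T$.

We choose $\omega=\delta\varepsilon_k$ and $\gamma=\theta\bar\lambda$, rounded so that $1/\gamma$ is an integer. The rounding changes all resolvent norms by a factor $1+O(\gamma)$. The gap promise holds because $\gamma\le\delta/4$.

Conjugate both terms of~\eqref{eq:A} by $Q$. The operators $Q^\dagger HQ-E$ and $H'-E'$ differ by $\Os(\eta^9)=\gamma\cdot\Os(\eta)$, and all resolvents have norm at most $1/\gamma$. By the resolvent identity, replacing the former operator with the latter changes each of the two norms by a \emph{factor} $1+\Os(\eta)$.

Consider the first norm, in which the resolvent acts on $\chi=Q^\dagger\varphi^\dagger\Omega$. By~\eqref{eq:phi} and~\eqref{eq:ground},
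\[
P\chi=-\frac g{\sqrt N}\sum_{a:\,\varepsilon_a>0}c_{a\up}^\dagger F+\Os(\eta^3).
\]
By~\eqref{eq:shell}, the resolvent maps the term with $a=k$ to a vector of norm $g\rho/(\bar\lambda\sqrt N)$. All other parts of $\chi$ contribute only $(g/\bar\lambda)\cdot\Os(\eta)$:
\begin{itemize}
\item A term with $a\neq k$ lies in an invariant subspace on which $H'-E'=\delta\varepsilon_a+\Os(\eta^8)$. This is at distance at least $\delta/2$ from $\omega$, so these terms contribute $\Os(g/\delta)$.
\item The error term contributes $\Os(\eta^3)/\gamma$.
\item The part $(1-P)\chi$ contributes $O(1)$, since $H_{\mathrm{high}}\ge\Delta/4$.
\end{itemize}
In the second norm of~\eqref{eq:A}, the low part of the vector is $-gf_\up F+\Os(\eta^3)$, and $\omega+H'-E'\ge\delta$. The same three bounds show that this whole norm is $(g/\bar\lambda)\cdot\Os(\eta)$. As $\rho\le1/\theta$ is polynomially bounded, we conclude that
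\[
A(\omega)=A_1\cdot\bigl(\rho^2+\Os(\eta)\bigr),\qquad\text{where }A_1=\frac{\theta g^2}{\pi\bar\lambda N}.
\]
We have $1/A_1=\Os(\eta^4)$, so $A_1\ge1$. For small $\eta$, it follows that $A(\omega)\ge35\,TA_1$ for a yes-instance and $A(\omega)\le10\,TA_1$ for a no-instance. Any rational $A_0$ between $12\,TA_1$ and $15\,TA_1$ completes the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:curvature}, the stated Kondo and Anderson cores have nonzero curvature. Theorem~\ref{thm:general} gives hardness, and Lemma~\ref{lem:membership} gives membership in $\BQP$.
\end{proof}

The extensions announced in the introduction follow from~\eqref{eq:Atime}. First, estimating the Green's function in the integrand to inverse-polynomial error at polynomially many times determines $A(\omega)$ up to a small additive error. So this task is $\BQP$-hard under Turing reductions. Second, at inverse temperature $\beta\ge N^2/\gamma$, the Gibbs state is exponentially close to $\Omega$.

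Third, attach an arbitrary lead to the end of the chain by a link of norm at most $\gamma^4$. By the variational principle, any ground state of the enlarged system has $\langle H-E\rangle\le2\gamma^4$. Its restriction to the original system is therefore within trace distance $O(\gamma^{3/2})$ of $\Omega$. The time evolution of a bounded operator on the original system changes by $O(\gamma^4\tau)$. Hence $A(\omega)$ changes by only $O(\gamma^{1/2})$, and the reduction still works. The same estimates apply to \Transfer{} if we decrease $\gamma$ to at most $1/\tau$.

\section{Conclusion and outlook}

A single impurity spin in a paramagnetic chain supports universal quantum computation, and the outcome can be read from its equilibrium spectral function. Unless $\BQP=\mathsf{BPP}$, no classical impurity solver for the Kondo model or the paramagnetic Anderson model can run in time polynomial in the bath size and the inverse resolution on all baths. Our baths are finely tuned and our polynomials have high degree, so this says little about the smooth baths of typical applications. Some restriction on the bath is to be expected in view of the algorithms in~\cite{Trowbridge}.

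The proof uses three properties that one might hope to drop. The core needs a unique ground state, which excludes ferromagnetic coupling. The bath must avoid accidental resonances, which excludes a spectrum that is symmetric around zero. Finally, all head levels must start empty, which fails at fixed temperature.

\begin{question}
What is the complexity of the spectral function for the Kondo model with $J<0$, and for baths with exact particle--hole symmetry? Does either model remain classically hard at a fixed positive temperature when all couplings are bounded?
\end{question}

\end{document}
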